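\documentclass[oneside,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Adm}{\mathrm{Adm}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\tld}[1]{\widetilde{#1}}
\newcommand{\ovl}[1]{\overline{#1}}
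\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\defeq}{\stackrel{\textrm{\tiny def}}{=}}

\title{Monodromy coordinates on colength one deformation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\rhobar$ be an $n$-dimensional mod $p$ Galois representation of an unramified $p$-adic field, and let $\tau$ be a generic tame inertial type. Le, Le Hung, Morra, Park and Qian computed the potentially crystalline lifting ring $R^{\eta,\tau}_{\rhobar}$ for shapes of colength at most one. We give a short proof of their theorem, using the entries of the monodromy operator as coordinates. The singularity $XY=p$ is read off from one $2\times 2$ matrix. The proof applies to all $(n+1)$-generic types.
\end{abstract}
\maketitle

\section{Introduction}

Much of the recent progress on the weight part of Serre's conjecture for $\GL_n$ rests on the structure of tamely potentially crystalline deformation rings with Hodge--Tate weights $\eta=(n-1,\dots,1,0)$ (see e.g.~\cite{LLLM,LLL,MLM,OBW}). By \cite{MLM}, these rings are described by polynomial matrices subject to a finite height condition and a monodromy condition. The resulting equations are hard to solve in general.

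\subsection{The main result}

The equations depend on the \emph{shape} of the residual representation, which is a tuple of $\eta$-admissible elements of the extended affine Weyl group. Shapes of maximal length were treated in \cite{LLL}, and certain parabolic shapes in \cite{OBW}. All shapes of colength one were treated by Le, Le Hung, Morra, Park and Qian \cite{CL1}, who deduced results on modular Serre weights and on local-global compatibility. We reprove their main theorem, in the following form.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
Let $K/\Qp$ be finite and unramified, let $\rhobar:G_K\to\GL_n(\F)$ be continuous, and let $\tau$ be a tame inertial type with an $N$-generic lowest alcove presentation, $N\geq n+1$. Suppose that $R^{\eta,\tau}_{\rhobar}\neq0$ and that the shape of $\rhobar$ with respect to $\tau$ has colength at most one at every embedding of $K$. Then $R^{\eta,\tau}_{\rhobar}$ is a power series ring over
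\[
\widehat{\bigotimes}_{\cO,\,j\in\cJ_0}\cO[\![X,Y]\!]/(XY-p)
\]
for an explicit set $\cJ_0$ of embeddings.
\end{thm}

\begin{rmk}
\begin{enumerate}
\item The set $\cJ_0$ is the same as in \cite{CL1}; see \S\ref{sec:compare}.
\item The bound on $N$ is $N>3n-6$ in \cite[Theorem 5.2.3]{CL1} and $N\geq 3n-7$ in \cite[Theorem 1.1.1]{CL1}. Both statements rest on \cite[\S2.2.3]{CL1}, where $N\geq n+1$ is also assumed, so Theorem \ref{thm:intro} contains both. The condition $N\geq n+1$ follows from the first bound if $n\geq3$, and from the second if $n\geq 4$. Smaller $N$ are discussed in Remark \ref{rmk:small}.
\end{enumerate}
\end{rmk}

\subsection{The method and earlier work}

The proof in \cite{CL1} sorts the colength one shapes into two families. For each family it eliminates the coefficients of the Frobenius matrix $A$ root by root, with a separate analysis of certain ``bad'' roots. We do no elimination, and work instead with
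\[
\Gamma=(v+p)\Big(v\frac{dA}{dv}-[\ba,A]\Big)A^{-1},
\]
the leading term of the monodromy operator. Here $\ba$ is a diagonal matrix determined by $\tau$. There are three steps.
\begin{enumerate}
\item After a rotation of the base alcove, $A$ becomes triangular in a constant flag. This flag lies on a Richardson variety of dimension at most one, so it depends on at most one parameter $c$.
\item Modulo $p^2$, the off-diagonal entries of $\Gamma$ are monomials in $v$. As $\Gamma+(v+p)\ba$ preserves the flag, it is determined by $c$ and $\binom n2$ scalars. A diagonal entry gives the equation $XY=p$.
\item The definition of $\Gamma$ is a linear differential equation for $A$. By genericity, it determines a first order deformation of $A$ up to a diagonal matrix.
\end{enumerate}
This gives generators and relations, and a comparison of dimensions shows that there are no further relations.

We start, as \cite{CL1} does, from the charts of \cite{MLM}, which exist for every shape, and from Kisin's dimension formula. No result proved in \cite{CL1} is used.

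Several ingredients have precedents. Triangularity is deduced from divisibility of minors in \cite{LLL,OBW,CL1}, and Proposition \ref{prop:factor} is a uniform version of \cite[Propositions 3.1.2, 3.2.2]{CL1}. The dichotomy for Bruhat covers in the proof of Lemma \ref{lem:standard} is known for affine permutations (see \cite{LLMS}). The rotation was used for $n=3$ in \cite{LLLM}, and the closing dimension argument is that of \cite{LLLM,LLL,CL1}. Genericity enters the differential equation as it does in \cite[\S4.2]{MLM}. For crystalline representations, tangent spaces are bounded by means of the monodromy condition in \cite{BL}, and a truncated monodromy operator is made part of the moduli problem in \cite{BLL}.

\subsection{Notation}

Let $n\geq2$. We write $B$ and $B^-$ for the upper and lower triangular subgroups of $\GL_n$, and $U^-$ for the unipotent radical of $B^-$. The standard basis vectors are $e_l$ and the matrix units are $e_{lm}$. We view $W=S_n$ inside $\GL_n$ by $we_l=e_{w(l)}$, and $\tld W=\Z^n\rtimes W$ inside $\GL_n(\Z[v^{\pm1}])$ by $t_\nu=v^\nu$. We identify $n$-tuples of scalars with diagonal matrices. Put $\eta^-\defeq(0,1,\dots,n-1)$ and $\theta\defeq v\frac{d}{dv}$.

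Let $E/\Qp$ be finite and large enough, with ring of integers $\cO$, uniformizer $\varpi$ and residue field $\F$. The group $\cI\subset\GL_n(\F[\![v]\!])$ consists of the matrices that are upper triangular modulo $v$. A bar denotes reduction modulo the maximal ideal $\fm$ of a local ring, and the \emph{cotangent space} of a local $\cO$-algebra is $\fm/(\fm^2,\varpi)$.

Let $K/\Qp$ be unramified of degree $f$, and let $\cJ$ be the set of embeddings $K\hookrightarrow E$. Our conventions on tame types are those of \cite[\S2.4]{MLM}. In particular, a lowest alcove presentation $(s,\mu)$ is \emph{$N$-generic} if $N<\langle\mu_j+\eta,\alpha^\vee\rangle<p-N$ for all $j\in\cJ$ and all positive roots $\alpha$. We write $R^{\eta,\tau}_{\rhobar}$ (resp.~$R^{\leq\eta,\tau}_{\rhobar}$) for the reduced $\cO$-flat ring of potentially crystalline lifts of $\rhobar$ with inertial type $\tau$ and Hodge--Tate weights $\eta$ (resp.~at most $\eta$).

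\section{Preliminaries}

\subsection{Admissible elements of colength at most one}

The group $\tld W$ acts on $\R^n/\R(1,\dots,1)$. We define the length $\ell$ and the Bruhat order using the antidominant base alcove $\cA_0=\{x_1<\dots<x_n<x_1+1\}$. Let $\Adm^\vee(\eta)$ be the set of $\tld z\in\tld W$ such that $\tld z\leq t_\nu$ for some $\nu\in W\eta$. The \emph{colength} of such a $\tld z$ is $\ell(t_\eta)-\ell(\tld z)$. The element
\[
\pi\defeq\begin{pmatrix}0&1_{n-1}\\ v&0\end{pmatrix}\in\tld W
\]
stabilizes $\cA_0$ and permutes its $n$ vertices cyclically. Conjugation by $\pi$ preserves the length, the Bruhat order and the set $\{t_\nu\mid\nu\in W\eta\}$.

For $y,w\in W$ we have
\begin{equation}\label{eq:length}
\ell(y\,t_{\eta^-}w^{-1})=\ell(y)+\ell(t_\eta)-\ell(w).
\end{equation}
Indeed, the alcove $t_{\eta^-}w^{-1}(\cA_0)$ is separated from $\cA_0$ by $\ell(t_\eta)-\ell(w)$ walls. It is antidominant, so left multiplication by $y$ adds $\ell(y)$.

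\begin{defn}\label{def:standard}
An element $\tld z=y\,t_{\eta^-}w^{-1}$ is \emph{standard} if either $w=y$, or $w=(i\,k)y$ with $i<k$ and $\ell(w)=\ell(y)+1$.
\end{defn}

The image $z$ of $\tld z$ in $W$ is $1$ in the first case and $(i\,k)$ in the second. In the second case the inequality $\ell(w)>\ell(y)$ means that $y^{-1}(i)<y^{-1}(k)$.

\begin{lemma}\label{lem:standard}
If $\tld z\in\Adm^\vee(\eta)$ has colength at most one, then $\pi^r\tld z\pi^{-r}$ is standard for some $0\leq r<n$.
\end{lemma}

\begin{proof}
The elements of colength zero are the $t_\nu$ with $\nu\in W\eta$, and these are standard. In colength one, $\tld z=\sigma t_\nu$, where $\nu\in W\eta$ and $\sigma$ is the reflection in a wall $H$ separating $\cA_0$ from $t_\nu(\cA_0)$.

Number consecutively the strips cut out by the walls parallel to $H$, so that $\cA_0$ lies in strip $0$ and $t_\nu(\cA_0)$ in strip $m>0$. The reflections in these walls generate a group acting simply transitively on the strips. Let $x_e$ be the left translate of $t_\nu$ under this group for which $x_e(\cA_0)$ lies in strip $e$. If $|e'|=|e|+1$, then $x_e$ and $x_{e'}$ differ by the reflection in a wall separating $\cA_0$ from $x_{e'}(\cA_0)$, so $x_e<x_{e'}$. Now $\tld z=x_e$ for some $|e|<m$, and $\ell(\tld z)=\ell(x_m)-1$ forces $e=\pm(m-1)$. Hence $H$ bounds strip $m$ or strip $0$.

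The roots of $\GL_n$ take integer values at the vertices of all alcoves. So each wall of a strip contains a vertex of every alcove in that strip. Therefore $\sigma$ or $t_\nu^{-1}\sigma t_\nu$ fixes a vertex of $\cA_0$. After conjugating by a power of $\pi$, we may assume that this vertex is $0$. Then $\tld z$ is $zt_\nu$ or $t_\nu z$ for a transposition $z$. In either case $\tld z=y\,t_{\eta^-}w^{-1}$ for some $y\in W$, with $w=zy$, and \eqref{eq:length} gives $\ell(w)=\ell(y)+1$.
\end{proof}

\subsection{Affine charts and Galois representations}

Let $R$ be a reduced $\cO$-flat $\cO$-algebra and let $\tld z\in\Adm^\vee(\eta)$. The $R$-points of the chart $\tld U(\tld z,\leq\!\eta)$ of \cite{MLM} (see \cite[Proposition 3.2.8]{MLM} for the degree bounds) are the matrices $A\in\Mat_n(R[v])$ such that:
\begin{itemize}
\item[(F1)] $A$ is upper triangular modulo $v$;
\item[(F2)] $L\defeq A\tld z^{-1}$ lies in $\Mat_n(R[v^{-1}])$, and its constant term $L_0$ lies in $B^-(R)$;
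\item[(F3)] for $1\leq m\leq n$, every $m\times m$ minor of $A$ is divisible by $(v+p)^{\binom m2}$.
\end{itemize}
For such an $A$, comparing degrees gives $\det A\in R^\times(v+p)^{\binom n2}$. Hence $(v+p)^{n-1}A^{-1}$ is a polynomial matrix, and it is upper triangular modulo $v$. For $\ba=(a_1,\dots,a_n)\in\Zp^n$ put
\[
\nabla_{\ba}(A)\defeq\theta A-[\ba,A],\qquad
\Gamma\defeq(v+p)\nabla_{\ba}(A)A^{-1},\qquad
P\defeq(v+p)^{n-2}\,\Gamma .
\]
Then $P$ is a polynomial matrix with strictly upper triangular constant term. Since $v+p$ is a unit in $(R/p^2)[v^{\pm1}]$, we can reduce $\Gamma$ to a matrix over this ring. We will use the monodromy condition only in the following form:
\begin{itemize}
\item[$(\nabla)$] modulo $p^2$, the matrix $\Gamma$ is polynomial in $v$, with strictly upper triangular constant term.
\end{itemize}
We call $\ba$ \emph{$N$-generic} if $a_l-a_m\not\equiv e\pmod p$ for all $l\neq m$ and all integers $e$ with $|e|\leq N$. This forces $p>2N$.

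\begin{lemma}\label{lem:rotate}
Let $0\leq r<n$ and $\epsilon\defeq\theta(\pi^r)\pi^{-r}$. Conjugate $\tld z$ and $A$ by $\pi^r$, and replace $\ba$ by $\pi^r\ba\pi^{-r}+\epsilon$. Then $\Gamma$ is conjugated by $\pi^r$, and the conditions \textnormal{(F1)--(F3)} and $(\nabla)$ are preserved. An $N$-generic $\ba$ becomes $(N-1)$-generic.
\end{lemma}

\begin{proof}
The claim about $\Gamma$ follows from $\theta(\pi^rA\pi^{-r})=\pi^r(\theta A)\pi^{-r}+[\epsilon,\pi^rA\pi^{-r}]$. Conjugation by $\pi$ multiplies the first row by $v$, divides the first column by $v$, and moves both to the last position. This preserves (F1), (F2) and $(\nabla)$. It permutes the minors up to signs and powers of $v$. So it preserves (F3), because $v$ is not a zero divisor modulo any power of $v+p$. Finally, $\epsilon$ is diagonal with entries $0$ and $1$.
\end{proof}

We quote the following from \cite{MLM}. It holds for shapes of any length.

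\begin{thm}[{\cite[Propositions 7.1.10 and 7.2.3]{MLM}}]\label{thm:chart}
Let $\tau$ have an $N$-generic lowest alcove presentation $(s,\mu)$ with $N\geq n+1$. Suppose that $R^{\eta,\tau}_{\rhobar}\neq0$, and let $(\tld z^{(j)})_j\in\Adm^\vee(\eta)^\cJ$ be the shape of $\rhobar$ with respect to $\tau$.

There are a reduced $\cO$-flat complete Noetherian local $\cO$-algebra $R$ with residue field $\F$, matrices $A^{(j)}\in\tld U(\tld z^{(j)},\leq\!\eta)(R)$ with $\ovl A{}^{(j)}\in\cI\tld z^{(j)}\cI$, and $N$-generic tuples $\ba^{(j)}\in\Zp^n$, with the following properties.
\begin{enumerate}
\item\label{it:gen} The coefficients of the $A^{(j)}$ generate $R$ topologically over $\cO$.
\item\label{it:versal} There is an $\cO$-algebra isomorphism $R[\![x_1,\dots,x_{n^2}]\!]\cong R^{\leq\eta,\tau}_{\rhobar}[\![y_1,\dots,y_{nf}]\!]$.
\item\label{it:error} If $N\geq2n-5$, then the matrix $P^{(j)}$ attached to $(A^{(j)},\ba^{(j)})$ is divisible by $(v+p)^{n-2}$ modulo $p^{N-2n+5}$.
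\end{enumerate}
\end{thm}

In the notation of \cite{MLM}, $R$ is the completed local ring of $\tld U(\tld z,\leq\!\eta,\nabla_{\tau,\infty})$ at a point above $\rhobar$. Item \eqref{it:versal} holds because this formal scheme is smooth of relative dimension $nf$ over the stack $\mathcal X^{\leq\eta,\tau}$ of \cite{EG}, for which $R^{\leq\eta,\tau}_{\rhobar}$ is a versal ring. The tuple $\ba^{(j)}$ is congruent modulo $p$ to a permutation of $\mu_j+\eta$. The shape is written $\tld w(\rhobar,\tau)^*$ in \cite{CL1}; the operation $*$ preserves lengths.

By \cite[Theorem 3.3.8]{Kis08}, the nonzero quotient $R^{\eta,\tau}_{\rhobar}$ of $R^{\leq\eta,\tau}_{\rhobar}$ has dimension $1+n^2+f\binom n2$. Hence
\begin{equation}\label{eq:dim}
\dim R\geq1+nf+f\tbinom n2 .
\end{equation}

\section{Finite height conditions}\label{sec:height}

In this section $R$ is a reduced $\cO$-flat $\cO$-algebra, $\tld z=y\,t_{\eta^-}w^{-1}$ is standard with image $z\in W$, and $A\in\tld U(\tld z,\leq\!\eta)(R)$.

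\subsection{The triangular form}

We need one classical fact. Over an algebraically closed field, if $y\leq w$, then the open Richardson variety $BwB/B\cap B^-yB/B$ is irreducible of dimension $\ell(w)-\ell(y)$ \cite[Theorem 3.7]{Ric}.

\begin{prop}\label{prop:factor}
We have $A=u\,y\,D\,w^{-1}$, where
\begin{enumerate}
\item $D\in\Mat_n(R[v])$ is upper triangular, with $D_{mm}\in R^\times(v+p)^{m-1}$;
\item $u=1$ if $z=1$, and $u=1+c\,e_{ki}$ for some $c\in R$ if $z=(i\,k)$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $g\defeq L_0y$ and $C\defeq g^{-1}Aw$. By (F2), $C\in(1+v^{-1}\Mat_n(R[v^{-1}]))v^{\eta^-}$. So $C_{mm}$ is monic of degree $m-1$, and the other entries of column $m$ have smaller degree.

We show by induction on $m$ that $C_{mm}=(v+p)^{m-1}$ and $C_{lm}=0$ for $l>m$. Let $l\geq m$. By the induction hypothesis, the minor of $C$ with rows $1,\dots,m-1,l$ and columns $1,\dots,m$ equals $(v+p)^{\binom{m-1}2}C_{lm}$. Since $C$ inherits (F3) from $A$, the entry $C_{lm}$ is divisible by $(v+p)^{m-1}$. The degree bounds complete the induction.

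Factoring $L_0\in B^-(R)$ along root subgroups, write $g=uyb$ with $u\in(U^-\cap yU^-y^{-1})(R)$ and $b\in B(R)$. Then $A=uyDw^{-1}$, and $D\defeq bC$ satisfies (1).

For (2), we must show that certain entries of $u$ vanish. As $R$ is reduced and $\cO$-flat, we may check this after mapping $R$ to an algebraically closed field of characteristic zero. There $A(0)$ and $D(0)$ lie in $B$, and $uy=A(0)\,w\,D(0)^{-1}$. So $uyB$ is a point of the open Richardson variety. View this variety inside $U^-\cap yU^-y^{-1}\cong B^-yB/B$. If $w=y$, it is the point $1$. Otherwise it is an irreducible curve. It contains $1+c\,e_{ki}$ for all $c\neq0$, because
\[
\begin{pmatrix}1&0\\c&1\end{pmatrix}
=\begin{pmatrix}1&c^{-1}\\0&1\end{pmatrix}
\begin{pmatrix}0&-c^{-1}\\c&0\end{pmatrix}
\begin{pmatrix}1&c^{-1}\\0&1\end{pmatrix}
\]
and $1+c^{-1}e_{ik}\in B\cap yBy^{-1}$. Hence it is contained in the line $\{1+c\,e_{ki}\}$.
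\end{proof}

\section{Monodromy conditions}\label{sec:monodromy}

We keep the notation of \S\ref{sec:height}. We assume in addition that $R$ is local with residue field $\F$, that $\ba$ is $(n-1)$-generic, and that $(\nabla)$ holds. Put $d_l\defeq y^{-1}(l)-1$, so that $d_i<d_k$ if $z=(i\,k)$. We compute over $(R/p^2)[v^{\pm1}]$ with the matrices
\[
M\defeq\Gamma+(v+p)\ba=(v+p)(\theta A+A\ba)A^{-1}
\qquad\text{and}\qquad M'\defeq u^{-1}Mu .
\]

\subsection{The relation}

\begin{lemma}\label{lem:entries}
\begin{enumerate}
\item There are $\gamma_{lm}\in R/p^2$ such that $M_{lm}=\gamma_{lm}$ for $l<m$ and $M_{lm}=v\gamma_{lm}$ for $l>m$. The constant term of $M_{ll}$ is $pa_l$.
\item We have $M'_{lm}=0$ if $d_l>d_m$, and $M'_{ll}=d_lv+(v+p)a_{z(l)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $\det L\in R^\times(1+p/v)^{\binom n2}$, the matrix $L$ is invertible over $(R/p^2)[v^{-1}]$. We have $M=(v+p)(\theta L+L\mathbf b)L^{-1}$, where $\mathbf b\defeq(\theta\tld z+\tld z\ba)\tld z^{-1}$ is constant and diagonal. So $v^{-1}M$ is polynomial in $v^{-1}$, with lower triangular constant term. Together with $(\nabla)$, this gives (1).

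(2) Proposition \ref{prop:factor} gives
\begin{equation}\label{eq:Mprime}
y^{-1}M'y=(v+p)(\theta D+D\,w^{-1}\ba w)D^{-1}.
\end{equation}
The right side is upper triangular, with $m$-th diagonal entry $(m-1)v+(v+p)a_{w(m)}$.
\end{proof}

\begin{prop}\label{prop:relation}
If $z=(i\,k)$, then in $R/p^2$ we have
\[
c\,\gamma_{ik}=p\,(a_k-a_i)\qquad\text{and}\qquad\gamma_{ki}=c\,(a_k-a_i+d_i-d_k).
\]
Both factors in parentheses are units.
\end{prop}

\begin{proof}
In the rows and columns $i,k$, the identity $M=uM'u^{-1}$ reads
\[
\begin{pmatrix}M_{ii}&\gamma_{ik}\\ v\gamma_{ki}&M_{kk}\end{pmatrix}
=\begin{pmatrix}M'_{ii}-cM'_{ik}&M'_{ik}\\ c\,(M'_{ii}-M'_{kk}-cM'_{ik})&M'_{kk}+cM'_{ik}\end{pmatrix}.
\]
Thus $M'_{ik}=\gamma_{ik}$. The constant terms of the upper left entries give $pa_i=pa_k-c\gamma_{ik}$. The coefficients of $v$ in the lower left entries give the second equation. The last assertion holds because $\ba$ is $(n-1)$-generic.
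\end{proof}

\subsection{The generators}

A \emph{tangent vector} is an $\cO$-linear derivation $\partial:R\to\F$. It kills $pR$. We apply it to Laurent polynomials in $v$ coefficient by coefficient.

\begin{prop}\label{prop:tangent}
Suppose that a tangent vector $\partial$ kills
\begin{itemize}
\item the $n$ diagonal entries of $L_0$;
\item the $\binom n2$ elements $\gamma_{lm}$ with $d_l<d_m$; and
\item the element $c$, if $z\neq1$.
\end{itemize}
Then $\partial A=0$.
\end{prop}

\begin{proof}
Since $\partial u=0$, we have $\partial M'=\ovl u^{-1}(\partial M)\ovl u$. Both $y^{-1}(\partial M)y$ and $y^{-1}\ovl uy$ are lower triangular, hence so is $y^{-1}(\partial M')y$. By Lemma \ref{lem:entries}(2), this matrix is also strictly upper triangular. Therefore $\partial M=0$.

Write $\partial A=\ovl AZ$ with $Z\in\Mat_n(\F[v^{\pm1}])$. Applying $\partial$ to $MA=(v+p)(\theta A+A\ba)$ gives $(\theta\ovl A+\ovl A\,\ovl\ba)Z=\theta(\ovl AZ)+\ovl AZ\,\ovl\ba$, that is,
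\[
\theta Z=[\ovl\ba,Z].
\]
So $v^e$ can occur in $Z_{lm}$ only if $e\equiv a_l-a_m\pmod p$.

The exponents of $v$ in $\partial A$ lie in $[0,n-1]$. Those in $\ovl A{}^{-1}$ lie in $[1-n,0]$, because $v^{n-1}\ovl A{}^{-1}$ is polynomial and $\ovl A{}^{-1}=\tld z^{-1}\ovl L{}^{-1}$. Thus $|e|\leq n-1$, and genericity forces $Z$ to be constant and diagonal. Finally $\partial L_0=\ovl L_0\,zZz^{-1}$, and the diagonal entries of this equation give $Z=0$.
\end{proof}

\section{Colength one deformation rings}

We now verify $(\nabla)$ for the matrices of Theorem \ref{thm:chart} and deduce the main theorem.

\subsection{Error terms}

If a matrix $X$ has strictly upper triangular constant term, let $X^\flat$ be the matrix obtained by dividing its entries on and below the diagonal by $v$. Condition $(\nabla)$ holds as soon as $P^\flat$ is divisible by $(v+p)^{n-2}$ modulo $p^2$.

\begin{lemma}\label{lem:error}
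In Theorem \ref{thm:chart}, each pair $(A^{(j)},\ba^{(j)})$ satisfies $(\nabla)$.
\end{lemma}

\begin{proof}[Proof for $N>3n-6$]
In the $\cO$-flat ring $R[v]/(v+p)^{n-2}$, the element $v$ divides $p^{n-2}$. By Theorem \ref{thm:chart}\eqref{it:error}, the entries of $p^{n-2}(P^{(j)})^\flat$ are therefore divisible by $p^{N-2n+5}$ in this ring. So those of $(P^{(j)})^\flat$ are divisible by $p^{N-3n+7}$, and $N-3n+7\geq2$.
\end{proof}

This is the range of \cite[Theorem 5.2.3]{CL1}. We prove the lemma for all $N\geq n+1$ in \S\ref{sec:sharp}.

\subsection{Potentially crystalline deformation rings}

For $q,r\geq0$ put
\[
S_{q,r}\defeq\cO[\![X_1,Y_1,\dots,X_q,Y_q,T_1,\dots,T_r]\!]/(X_1Y_1-p,\dots,X_qY_q-p).
\]

\begin{lemma}\label{lem:algebra}
\begin{enumerate}
\item The ring $S_{q,r}$ is a normal domain of dimension $1+q+r$.
\item If $R'$ is a complete Noetherian local $\cO$-algebra with $R'[\![y_1,\dots,y_h]\!]\cong S_{q,r}$, then $R'\cong S_{q,r-h}$.
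\end{enumerate}
\end{lemma}

\begin{proof}
(1) The equations form a regular sequence modulo $\varpi$, so $S_{q,r}$ is a complete intersection of the stated dimension. By the Jacobian criterion it is regular outside the loci $X_j=Y_j=0$, which have codimension two. So it is normal by Serre's criterion, and it is a domain because it is local.

(2) Apply $\partial/\partial y_l$ to $X_jY_j=p$. As $X_j$ and $Y_j$ are independent in the cotangent space, $\partial X_j/\partial y_l$ and $\partial Y_j/\partial y_l$ lie in $\fm$. So setting all $y_l=0$ does not change $X_j$ and $Y_j$ modulo $\fm^2$. We obtain $2q$ elements of $R'$ that satisfy the same equations and are independent in its cotangent space, which has dimension $2q+r-h$. Completing them to a basis gives a surjection $S_{q,r-h}\to R'$. The source is a domain of the same dimension as $R'$, so this is an isomorphism.
\end{proof}

In the setting of Theorem \ref{thm:chart}, let $\Gamma^{(j)}$ be the matrix attached to $(A^{(j)},\ba^{(j)})$, and let $z^{(j)}\in W$ be the image of $\tld z^{(j)}$. Define
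\[
\cJ_0\defeq\big\{j\in\cJ\ \big|\ z^{(j)}\text{ is a transposition }(i\,k)\text{ and }\ovl\Gamma{}^{(j)}_{ik}=\ovl\Gamma{}^{(j)}_{ki}=0\big\}.
\]

\begin{thm}\label{thm:main}
Let $\tau$ have an $N$-generic lowest alcove presentation with $N\geq n+1$. Suppose that $R^{\eta,\tau}_{\rhobar}\neq0$ and that every $\tld z^{(j)}$ has colength at most one. Then, with $q=\#\cJ_0$,
\[
R^{\leq\eta,\tau}_{\rhobar}=R^{\eta,\tau}_{\rhobar}\cong S_{q,\;n^2+f\binom n2-q}.
\]
\end{thm}

\begin{proof}
Take $R$, $A^{(j)}$ and $\ba^{(j)}$ from Theorem \ref{thm:chart}. By Lemmas \ref{lem:standard}, \ref{lem:rotate} and \ref{lem:error}, we may conjugate each $A^{(j)}$ by a power of $\pi$ so that the hypotheses of \S\ref{sec:monodromy} hold. This changes neither $\cJ_0$ nor the set of coefficients of $A^{(j)}$.

For each $j$, take the elements listed in Proposition \ref{prop:tangent}, with the $\gamma_{lm}$ lifted to $R$. A tangent vector that kills all of them, for all $j$, is zero by Theorem \ref{thm:chart}\eqref{it:gen}.

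Suppose that $z^{(j)}=(i\,k)$, and let $x$ be the chosen lift of $\gamma_{ik}$. By Proposition \ref{prop:relation}, $cx=p\beta$ for a unit $\beta\in a_k-a_i+pR$. Put $X_j\defeq x/\beta$ and $Y_j\defeq c$, so that
\[
X_jY_j=p\quad\text{in }R.
\]
Every tangent vector kills $\beta$, so we may replace $x$ by $X_j$ in the list. By Proposition \ref{prop:relation} again, $j\in\cJ_0$ if and only if $X_j,Y_j\in\fm$. If $j\notin\cJ_0$, then one of $X_j,Y_j$ is a unit. The other lies in $pR$, and we remove it from the list.

The list now consists of the pairs $X_j,Y_j$ for $j\in\cJ_0$ and of $r\defeq nf+f\binom n2-q$ other elements. Subtract constants from the latter so that they lie in $\fm$. The list then spans the cotangent space of $R$, and defines a surjection $S_{q,r}\to R$. By \eqref{eq:dim} and Lemma \ref{lem:algebra}(1), this is an isomorphism.

Theorem \ref{thm:chart}\eqref{it:versal} and Lemma \ref{lem:algebra}(2) now give $R^{\leq\eta,\tau}_{\rhobar}\cong S_{q,\,r+n^2-nf}$. This is a domain of the same dimension as its quotient $R^{\eta,\tau}_{\rhobar}$, so the two rings are equal.
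\end{proof}

\section{Complements}

\subsection{Error terms for less generic types}\label{sec:sharp}

To prove Lemma \ref{lem:error} for all $N\geq n+1$, we replace the estimate in Theorem \ref{thm:chart}\eqref{it:error} by the identity from which it is derived. For a related integrality property in the crystalline case, see \cite[\S2]{BLL}.

Let $\Lambda$ be the $p$-adic completion of $R[T]$, where $T=v/p$. Let $\varphi$ be its continuous $R$-algebra endomorphism with $\varphi(v)=v^p$. Put $\lambda\defeq\prod_{e\geq0}(1+v^{p^e}/p)$. Then $p\lambda=(v+p)\varphi(\lambda)$ and $\varphi(\lambda)\in\Lambda^\times$.

By \cite{Kis06} and \cite[\S7.1]{MLM}, there are matrices $\cN^{(j)}\in\Mat_n(\Lambda[1/p])$, with strictly upper triangular constant terms, such that the matrices of Theorem \ref{thm:chart} satisfy
\begin{equation}\label{eq:kisin}
\cN^{(j)}A^{(j)}=\lambda\nabla_{\ba^{(j)}}(A^{(j)})+(v+p)A^{(j)}\Ad(s_j^{-1}v^{\mu_j+\eta})\big(\varphi(\cN^{(j-1)})\big).
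\end{equation}
Up to a unit of $\Zp$, the matrix $\cN^{(j)}$ represents Kisin's derivation once the descent datum is removed. Equation \eqref{eq:kisin} is its commutation relation with Frobenius. The absence of a pole at $v=-p$ is the condition that defines $\tld U(\tld z,\leq\!\eta,\nabla_{\tau,\infty})$.

\begin{proof}[Proof of Lemma \ref{lem:error} for $N\geq n+1$]
Put $G^{(j)}\defeq p\,\cN^{(j)}/\varphi(\lambda)$ and $\xi\defeq\varphi^2(\lambda)/\varphi(\lambda)\in\Lambda^\times$. Omitting the superscript $(j)$, we rewrite \eqref{eq:kisin} as
\[
(v+p)^{n-2}G-P=\xi\,A\cdot\Ad(s_j^{-1}v^{\mu_j+\eta})\big(\varphi(G^{(j-1)})\big)\cdot(v+p)^{n-1}A^{-1}.
\]
Let $e\geq0$ be minimal such that $p^e(G^{(j)})^\flat\in\Mat_n(\Lambda)$ for all $j$. The $(l,m)$ entry of $\Ad(v^{\mu_j+\eta})(\varphi(G^{(j-1)}))$ is that of $\varphi((G^{(j-1)})^\flat)$ times a power of $v$. The exponent is $(\mu_j+\eta)_l-(\mu_j+\eta)_m$, increased by $p$ if $l\geq m$, so it is at least $N+1$. Hence the right side above lies in $p^{-e}v^{N+1}\Mat_n(\Lambda)$, and
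\[
(v+p)^{n-2}G^\flat-P^\flat\in p^{N-e}\Mat_n(\Lambda).
\]

Write $P^\flat=(v+p)^{n-2}Q+S$ in $\Mat_n(R[v])$, with $\deg S<n-2$. Then
\[
(1+T)^{n-2}\,p^{n-2}(G^\flat-Q)-S\in p^{N-e}\Mat_n(\Lambda).
\]
Division with remainder by the monic polynomial $(1+T)^{n-2}$ exists and is unique in $\Lambda$. So $G^\flat-Q\in p^{N-n+2-e}\Mat_n(\Lambda)$ and $S\in p^{N-e}\Mat_n(\Lambda)$. Since $N-n+2>0$, the first inclusion and the minimality of $e$ give $e=0$. As $\deg S\leq n-3$, the second then gives $S\in p^{N-n+3}\Mat_n(R[v])$. In particular $S\equiv0\pmod{p^2}$.
\end{proof}

\begin{rmk}\label{rmk:small}
The only pairs $(n,N)$ with $N>3n-6$ and $N<n+1$ are $(2,2)$ and $(2,1)$.
\begin{enumerate}
\item Theorem \ref{thm:main} also holds for $n=N=2$. In rank two, $(\nabla)$ is automatic, and $R^{\eta,\tau}_{\rhobar}$ is versal for the scheme-theoretic image of the stack of Breuil--Kisin modules in the stack of \'etale $\varphi$-modules \cite{CEGS}. For $2$-generic $\tau$, this map is a closed immersion and its source has the charts $\tld U(\tld z,\leq\!\eta)$ \cite[\S\S5.3--5.4]{MLM}. So Theorem \ref{thm:chart} remains valid, and the rest of our proof needs only $N\geq n$.
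\item The case $(2,1)$ must be excluded. For $K=\Qp$ and $p\geq7$, the type lifting $\omega^{p-2}\oplus1$ has a $1$-generic presentation, where $\omega$ is the mod $p$ cyclotomic character. By \cite[\S1.1]{LMM}, some of its lifting rings are not normal, although every element of $\Adm^\vee(\eta)$ has colength at most one when $n=2$.
\end{enumerate}
For $n\geq3$ and $N\leq n$, the hypothesis of Theorem \ref{thm:chart} fails and we make no claim.
\end{rmk}

\subsection{The number of singular factors}\label{sec:compare}

In \cite{CL1}, the set $\cJ_0$ consists of the embeddings of colength one at which an element $Z_{-\alpha}$ vanishes at $\rhobar$. We check that this agrees with our definition.

\begin{lemma}
In Proposition \ref{prop:factor}, suppose that $R$ is local with residue field $\F$, that $z=(i\,k)$, and that $\ovl A\in\cI\tld z\cI$. Then $\ovl c=0$.
\end{lemma}

\begin{proof}
Let $m=y^{-1}(i)$ and $\psi=e_{y(1)}\wedge\dots\wedge e_{y(m)}$. Let $\psi'$ be obtained from $\psi$ by replacing the last factor $e_i$ by $e_k$. Consider the constant term of $v^{-\binom m2}\bigwedge^m\ovl A$. By Proposition \ref{prop:factor}, its image contains $\ovl u\psi=\psi+\ovl c\,\psi'$. If $\ovl A=I_1\tld zI_2$ with $I_1,I_2\in\cI$, then this image is spanned by $I_1(0)\psi$. That vector has no $\psi'$-component, because $I_1(0)$ is upper triangular and $k>i$.
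\end{proof}

Since $\pi$ normalizes $\cI$, the lemma applies to the rotated matrices in the proof of Theorem \ref{thm:main}. So an embedding of colength one lies in our $\cJ_0$ if and only if $\ovl\gamma_{ik}=0$.

In \cite[\S3]{CL1}, the matrix $A$ is expressed through a lower triangular unipotent matrix $V$. Up to the error term, $Z_{-\alpha}$ is the coefficient in
\[
\big(\nabla(V)\,V^{-1}\big)_{-\alpha}=v^{\kappa}(v+p)^{\langle\eta,\alpha^\vee\rangle-1}Z_{-\alpha},
\]
where $\kappa=0$ for shapes ``of the first form'' and $\kappa=-1$ for those ``of the second form'' \cite[\S4]{CL1}.

A shape of the first form is already standard. In that case $(v+p)^\eta V$ equals $w_0Dw_0$ up to a constant diagonal factor, where $w_0\in W$ is the longest element. A shape of the second form becomes standard after conjugation by $\pi^r$, where $r$ is the smaller of the two indices moved by its image in $W$. The same equality then holds up to further diagonal factors whose entries are powers of $v$. In both cases \eqref{eq:Mprime} identifies $\ovl Z_{-\alpha}$ with a nonzero multiple of $\ovl M{}'_{ik}=\ovl\gamma_{ik}$. So the two definitions of $\cJ_0$ agree.

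\begin{thebibliography}{LLMPQ}

\bibitem[BLL]{BLL} R.~Bartlett, B.~V.~Le Hung and B.~Levin, \emph{Resolutions of spaces of crystalline representations and modularity}, with an appendix by A.~Dotto, arXiv:2604.17466.

\bibitem[BL]{BL} J.~Booher and B.~Levin, \emph{$G$-valued crystalline deformation rings in the Fontaine--Laffaille range}, arXiv:2010.02328.

\bibitem[CEGS]{CEGS} A.~Caraiani, M.~Emerton, T.~Gee and D.~Savitt, \emph{Local geometry of moduli stacks of two-dimensional Galois representations}, arXiv:2207.14337.

\bibitem[EG]{EG} M.~Emerton and T.~Gee, \emph{Moduli stacks of \'etale $(\varphi,\Gamma)$-modules and the existence of crystalline lifts}, Annals of Mathematics Studies 215, Princeton University Press, 2023.

\bibitem[Kis06]{Kis06} M.~Kisin, \emph{Crystalline representations and $F$-crystals}, in: Algebraic geometry and number theory, Progr. Math. 253, Birkh\"auser, 2006, 459--496.

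\bibitem[Kis08]{Kis08} M.~Kisin, \emph{Potentially semi-stable deformation rings}, J. Amer. Math. Soc. \textbf{21} (2008), 513--546.

\bibitem[LLMS]{LLMS} T.~Lam, L.~Lapointe, J.~Morse and M.~Shimozono, \emph{Affine insertion and Pieri rules for the affine Grassmannian}, Mem. Amer. Math. Soc. \textbf{208} (2010), no.~977.

\bibitem[LLL]{LLL} D.~Le, B.~V.~Le Hung and B.~Levin, \emph{Weight elimination in Serre-type conjectures}, Duke Math. J. \textbf{168} (2019), 2433--2506.

\bibitem[LLLM1]{LLLM} D.~Le, B.~V.~Le Hung, B.~Levin and S.~Morra, \emph{Potentially crystalline deformation rings and Serre weight conjectures: shapes and shadows}, Invent. Math. \textbf{212} (2018), 1--107.

\bibitem[LLLM2]{MLM} D.~Le, B.~V.~Le Hung, B.~Levin and S.~Morra, \emph{Local models for Galois deformation rings and applications}, Invent. Math. \textbf{231} (2023), 1277--1488.

\bibitem[LLLM3]{OBW} D.~Le, B.~V.~Le Hung, B.~Levin and S.~Morra, \emph{Extremal weights and a tameness criterion for mod $p$ Galois representations}, arXiv:2206.06442.

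\bibitem[LLMPQ]{CL1} D.~Le, B.~V.~Le Hung, S.~Morra, C.~Park and Z.~Qian, \emph{Colength one deformation rings}, arXiv:2304.03061.

\bibitem[LMM]{LMM} B.~V.~Le Hung, A.~M\'ezard and S.~Morra, \emph{Local model theory for non-generic tame potentially Barsotti--Tate deformation rings}, arXiv:2311.16617.

\bibitem[Ric]{Ric} R.~W.~Richardson, \emph{Intersections of double cosets in algebraic groups}, Indag. Math. (N.S.) \textbf{3} (1992), 69--77.

\end{thebibliography}

\end{document}
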